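\documentclass[10pt,aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\av}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{How to localize every eigenstate of a disorder-free hypercube network\\ with a nearly minimal potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct disorder-free potentials on the $n$-dimensional hypercube that confine every eigenstate to its own vertex, up to exponentially decaying tails whose total weight vanishes as $n\to\infty$. Arkhipov, Minganti, and Nori obtained localized hypercube states from Cartesian products of two-site systems. We show that such products need a potential range of order $n^{3/2}$, in units of the hopping, to confine even one eigenstate to a vertex. Our potentials confine all $2^n$ eigenstates with a range of order $n\sqrt{\ln n}$. This is below the order $n\ln n$ required by the standard criteria for disorder-induced localization. It is also optimal up to the factor $\sqrt{\ln n}$, since any potential needs a range of at least $(2-o(1))n$. Each of our potentials is fixed by $n$ incommensurate frequencies and one energy scale. For compact localized states, we prove that no on-site potential admits an eigenstate on fewer than $2^{n/2}$ vertices, and we find all the states that attain this bound.
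\end{abstract}

\maketitle

\section{Introduction}

A sufficiently strong random potential localizes a quantum particle~\cite{Anderson}, and the strength needed grows with the connectivity of the lattice. On a graph of degree $n$ with unit hopping, the fractional-moment method gives exponential decay of disorder-averaged Green's functions once the width of the disorder is of order $n\ln n$~\cite{AM,Tautenhahn,Schenker}. On regular trees this is the true order of the threshold~\cite{Bapst}.

Localization also occurs without disorder. Craig~\cite{Craig} and P\"oschel~\cite{Poschel} prescribed a nonresonant spectrum on $\mathbb Z^d$ and solved for an almost periodic potential that produces it. At small hopping, the eigenstates of these models are uniformly localized (see also Refs.~\cite{BLS,DG}). Those theorems concern a fixed dimension, with a smallness condition that depends on it. A second mechanism is destructive interference, which produces compact localized states (CLSs), i.e., eigenstates that vanish exactly on most of the lattice~\cite{Leykam}.

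On a hypercube the connectivity grows with the size of the system, so the dependence on the dimension becomes the central question. Arkhipov, Minganti, and Nori~\cite{AMN} realized both CLSs and non-compact localized states (NCLSs) on disorder-free hypercubes by taking Cartesian products of two-site systems, called dions. Their potentials are sums of one-coordinate terms, and their NCLSs are product states. Disorder-free localization on the hypercube has since been studied for discrete-time quantum walks, in the weaker sense of a nonuniform time-averaged distribution~\cite{CeWang}.

For a constant potential, the smallest support of a hypercube eigenstate was found by Krotov (see the survey~\cite{SV}), and the minimizers were classified by Valyuzhenich~\cite{Valyuzhenich}. Their arguments use the explicit eigenspaces of the adjacency matrix. Related support problems on $\mathbb Z^d$, with and without a potential, are treated in Refs.~\cite{Krymskii,Li,YWang}.

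Here we ask how well the hypercube can be localized when the product form is abandoned. For NCLSs the gain is a power of the dimension: the required range of the potential drops from $n^{3/2}$ to $n\sqrt{\ln n}$, and the exponent $1$ cannot be lowered. For CLSs in even dimension we prove that no gain is possible, whatever the potential.

Section~\ref{overview} states the results. Section~\ref{theory} derives the lower bounds on the potential range. Compact and non-compact states are treated in Secs.~\ref{cls} and~\ref{ncls}, and Secs.~\ref{discussion} and~\ref{conclusions} discuss the scope of the results. Appendix~\ref{app} proves that most frequencies are nonresonant.

\section{Overview of the main results}\label{overview}

We label the vertices by $x\in\{0,1\}^n$ and write $|\cdot|$ for the $\ell^1$ norm, so that $|x-y|$ is the Hamming distance. The Hamiltonian is
\begin{equation}\label{H}
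H=A+\nu,\qquad (H\psi)(x)=\sum_{|y-x|=1}\psi(y)+\nu(x)\psi(x).
\end{equation}
We measure the strength of a real potential by its range $\Delta=\max\nu-\min\nu$. In a network of cavities, $\Delta$ is the largest detuning. We call $|\psi(x)|^2$ the weight of a normalized state at $x$, and we denote the return probability by $P_x(t)=|\langle x|e^{-iHt}|x\rangle|^2$.

Our main result concerns the staggered sawtooth spectrum
\begin{equation}\label{E}
E_x=W\big[\{\omega\cdot x\}+3\,(|x|\bmod 2)\big],\qquad \omega\in[0,1)^n,
\end{equation}
where $\{\cdot\}$ is the fractional part.

\begin{theorem}\label{T1}
For every $0<\eta\le 1/10$ there is a constant $C$, depending only on $\eta$, with the following property. For every $n\ge2$ there is a set $\Omega_n\subset[0,1)^n$ of measure at least $1-\eta$ such that, if $\omega\in\Omega_n$ and
\begin{equation}\label{W}
W=CR\,n\sqrt{\ln n},\qquad R\ge1,
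\end{equation}
then the $E_x$ are distinct, and there is exactly one real potential $\nu$ for which $H$ has normalized eigenstates $\psi_x$ with $H\psi_x=E_x\psi_x$ and $|\psi_x(x)|^2\ge1/2$ for all $x$. This potential satisfies $|\nu(x)-E_x|\le\sqrt n$ and $\Delta\le5W$, and
\begin{equation}\label{decay}
\sum_{y\ne x}R^{2|y-x|}\,|\psi_x(y)|^2\le\frac{\eta}{\ln n}\qquad\text{for every }x.
\end{equation}
\end{theorem}

The parameter $R$ sets the decay rate. Already at $R=1$, each eigenstate has weight at least $1-\eta/\ln n$ on one vertex. An eigenstate of weight $p\ge1/2$ at $x$ forces $P_x(t)\ge(2p-1)^2$, by the spectral decomposition. Hence
\begin{equation}\label{return}
P_x(t)\ge1-\frac{4\eta}{\ln n}\qquad\text{for all vertices $x$ and all times $t$.}
\end{equation}
A zero-energy NCLS at any chosen vertex $x_0$ is obtained by subtracting the constant $E_{x_0}$ from $\nu$.

The second result compares this range with what is necessary.

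\begin{theorem}\label{T2}
(i) For any real potential, if the lowest and the highest eigenstate each have weight at least $p>0$ on some vertex, then $\Delta\ge2n-2\sqrt{n/p}$.

(ii) For the dion potentials of Ref.~\cite{AMN}, defined in \Eq{dion} below, every vertex satisfies
\begin{equation}\label{dionreturn}
\inf_tP_x(t)\le\exp\left[-\frac{2n^3}{(2n+\Delta)^2}\right].
\end{equation}
If some eigenstate of a dion potential has weight at least $3/4$ on a vertex, then $\Delta\ge n^{3/2}-2n$.
\end{theorem}

Thus the smallest range that confines all eigenstates to single vertices is $n^{1+o(1)}$. At a range of order $n\sqrt{\ln n}$, where \Eq{return} holds for our potentials, the return probability of every dion potential falls to $\exp(-\mathrm{const}\cdot n/\ln n)$.

The third result concerns compact states.

\begin{theorem}\label{T3}
For any real or complex potential, every eigenstate of $H$ is nonzero on at least $2^{n/2}$ vertices. Equality holds if and only if $n$ is even and the coordinates can be grouped into pairs so that the state is, up to a scalar, a product of factors $|00\rangle-|11\rangle$ or $|01\rangle-|10\rangle$, one for each pair. Such a product is an eigenstate exactly when $\nu$ is constant on its support.
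\end{theorem}

For constant $\nu$ this is contained in Refs.~\cite{SV,Valyuzhenich}. The new point is that the potential is arbitrary.

\section{Theory}\label{theory}

\subsection{Range required by an arbitrary potential}

Let $H\psi=E\psi$ with $\psi$ normalized and $\psi(x)\neq0$. The eigenvalue equation at $x$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{shift}
|E-\nu(x)|\le\sqrt n\;\frac{\sqrt{1-|\psi(x)|^2}}{|\psi(x)|}.
\end{equation}
The trial states $2^{-n/2}(\pm1)^{|x|}$ have mean energies $\bar\nu\pm n$, where $\bar\nu$ is the average of $\nu$. The extreme eigenvalues therefore differ by at least $2n$. Under the hypothesis of Theorem~\ref{T2}(i), each of them lies within $\sqrt{n/p}$ of a value of $\nu$. This proves part (i).

\subsection{Range required by a product of dions}

The Hamiltonians of Ref.~\cite{AMN} are Kronecker sums of $n$ matrices $S_k$, with
\begin{equation}\label{dion}
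S_k=\begin{pmatrix}\alpha_k&1\\1&\beta_k\end{pmatrix},\qquad
\nu(x)=\sum_{k=1}^n\big[\alpha_k(1-x_k)+\beta_kx_k\big].
\end{equation}
Their range is $\Delta=\sum_k|\alpha_k-\beta_k|$. Put $h_k=\sqrt{1+(\alpha_k-\beta_k)^2/4}$, so that $\sum_kh_k\le n+\Delta/2$. The dions perform independent Rabi oscillations, and
\begin{equation}
P_x(t)=\prod_k\left(1-\frac{\sin^2h_kt}{h_k^2}\right)\le\exp\left(-\sum_k\frac{\sin^2h_kt}{h_k^2}\right).
\end{equation}
The time average of the last sum is $\frac12\sum_kh_k^{-2}$, which by convexity is at least $2n^3/(2n+\Delta)^2$. This gives \Eq{dionreturn}.

An eigenstate of weight at least $3/4$ at $x$ forces $P_x(t)\ge1/4$. Then $2n^3/(2n+\Delta)^2\le\ln4<2$, which completes part (ii). The argument also covers superpositions of degenerate product states.

\section{Engineering compact localized states}\label{cls}

\subsection{The smallest possible support}

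Let $\psi$ be an eigenstate with support $S$. We use the eigenvalue equation only outside $S$, where the potential drops out. Write $z\oplus T$ for the vertex obtained from $z$ by flipping the coordinates in $T$, and let $\rho(z)$ be the distance from $z$ to $S$. We call a direction $i$ \emph{descending} at $z$ if $\rho(z\oplus\{i\})=\rho(z)-1$.

We claim that every vertex $z$ has at least $2\rho(z)$ descending directions. Let $r=\rho(z)\ge1$, and set $f(T)=\psi(z\oplus T)$ for sets $T$ of size $r$. Then $f\ne0$. Let $J$ be the union of the sets with $f(T)\ne0$. Every $i\in J$ is descending.

If $U\subset J$ has size $r-1$, then $\psi$ vanishes at $z\oplus U$ and at those of its neighbors that are closer to $z$. The eigenvalue equation at $z\oplus U$ therefore reads
\begin{equation}
(Df)(U):=\sum_{i\in J\setminus U}f(U\cup\{i\})=0 .
\end{equation}
Here $D$ is the total lowering operator of $|J|$ spins. On functions of $r$-element subsets of $J$ it obeys the standard relation $DD^\dagger-D^\dagger D=|J|-2r$ (see, e.g., Ref.~\cite{Proctor}). Hence $(|J|-2r)\|f\|^2=\|D^\dagger f\|^2\ge0$, and $|J|\ge2r$ as claimed. In particular, $\rho\le n/2$.

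Let $N_r$ be the number of vertices with $\rho=r$. A vertex of layer $r+1$ has at least $2(r+1)$ neighbors in layer $r$. A vertex of layer $r$ has at most $n-2r$ neighbors in layer $r+1$. Counting the edges between these layers gives
\begin{equation}\label{layers}
2(r+1)N_{r+1}\le(n-2r)N_r,\qquad 0\le r<n/2 .
\end{equation}
For $n=2m$ this yields $N_r\le\binom mr|S|$, and so
\begin{equation}
2^n=\sum_{r=0}^mN_r\le2^m|S|.
\end{equation}
For odd $n$, apply this to $\psi\otimes\psi$, which is an eigenstate of the $2n$-dimensional hypercube with potential $\nu(x)+\nu(y)$. In both cases $|S|\ge2^{n/2}$.

\subsection{States that attain the bound}

Suppose that $|S|=2^{n/2}$. Then $n$ is even, and every edge count in \Eq{layers} is exact. The case $r=0$ shows that no two vertices of $S$ are adjacent and that each vertex of layer $1$ has exactly two neighbors in $S$. For $x\in S$ and each direction $i$ there is thus a unique $\pi_x(i)\ne i$ with $x\oplus\{i,\pi_x(i)\}\in S$, and the amplitude there is $-\psi(x)$. The map $\pi_x$ is a pairing of the coordinates.

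This pairing does not change when we flip a pair. For $n=2$ there is nothing to prove. For $n\ge4$, let $\{i,j\}$ and $\{k,l\}$ be two pairs of $\pi_x$, and put $x'=x\oplus\{i,j\}$, so that $\pi_{x'}(i)=j$. Exactness at $r=1$ shows that $z=x\oplus\{i,k\}$ lies in layer $2$ and has exactly four descending directions. The vertices $x$, $x'$, and $x\oplus\{k,l\}$ are at distance $2$ from $z$, so these directions are $i,j,k,l$. The vertex $x'\oplus\{k,\pi_{x'}(k)\}\in S$ is also at distance $2$ from $z$, so $\pi_{x'}(k)$ is descending. It follows that $\pi_{x'}(k)=l$, and $\pi_{x'}=\pi_x$.

Flipping any $q$ pairs therefore leads from $x$ to a vertex with amplitude $(-1)^q\psi(x)$. These $2^{n/2}$ vertices exhaust $S$, so $\psi$ has the stated product form. Conversely, $A$ annihilates every such product, which is then an eigenstate precisely when $\nu$ is constant on $S$. This proves Theorem~\ref{T3}.

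Up to a permutation of the coordinates, the minimizers are the CLSs of Appendix~A of Ref.~\cite{AMN}. For odd $n$ and constant $\nu$, an additional factor $|0\rangle+|1\rangle$ gives a state on $2^{(n+1)/2}$ vertices, which is within a factor $\sqrt2$ of the bound.

\section{Engineering non-compact localized states}\label{ncls}

We now prove Theorem~\ref{T1}. The idea of prescribing a quasiperiodic spectrum and solving for the potential is taken from Refs.~\cite{Craig,Poschel}. We also use two tools from the theory of random potentials: iterated Schur complements (see, e.g., Ref.~\cite{IM}) and fractional powers with an exponent close to $1$~\cite{AM,Schenker}.

The scale $n\sqrt{\ln n}$ has a simple origin. Because of the staggering, a particle reaches a resonant vertex only by double hops, whose total strength relative to $W$ is of order $n^2/W^2$. We then halve the energy window repeatedly. Each halving doubles the relative strength of a hop but removes about half of the hops. Corrections accumulate over about $\ln n$ halvings, which suggests the condition $n^2\ln n/W^2\ll1$. The two lemmas below establish this for all eigenstates at once.

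\subsection{Choice of the frequencies}

Let $c\le\eta/36$ be a small positive constant, fixed in Lemma~\ref{L1}, and put
\begin{equation}\label{constants}
C=\frac{20}{c},\qquad \theta=\frac{c}{\ln n},\qquad \gamma=\frac1{4\ln n},\qquad s=1-\gamma,\qquad\delta_k=2^{-k}.
\end{equation}
Note that $1/2<s<1$. Differences of distinct vertices belong to $Z=\{0,\pm1\}^n\setminus\{0\}$. We write $\|u\|_{\mathbb T}$ for the distance from $u\in\mathbb R$ to the nearest integer.

We define functions $\tau_k:Z\to[0,\infty]$, extended by zero to $\mathbb Z^n$, by
\begin{align}
\tau_0(z)&=\left(\frac{16}{C^2n^2\ln n}\right)^{s}\ind\big[|z|=2\big],\label{tau0}\\
\tau_{k+1}(z)&=2^s\,\ind\big[\|\omega\cdot z\|_{\mathbb T}\le2\delta_{k+1}\big]\sum_{p\ge1}\tau_k^{*p}(z).\label{tau}
\end{align}
Here $\ind$ is an indicator, $\tau^{*p}$ is the $p$-fold convolution on $\mathbb Z^n$, and $0\cdot\infty=0$. The function $\tau_k$ will bound the effective hopping after $k$ halvings. Its total mass is $\varepsilon_k=\sum_{z\in Z}\tau_k(z)$.

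There are fewer than $2n^2$ vectors in $Z$ with $|z|=2$. Since $(n^2\ln n)^\gamma\le e^{3/4}$ and $(16/C^2)^s\le4/C$,
\begin{equation}\label{eps0}
\varepsilon_0\le\frac{8e^{3/4}}{C\ln n}\le\theta .
\end{equation}

Let $\Omega_n$ be the set of $\omega$ such that $\omega\cdot z\notin\mathbb Z$ for all $z\in Z$ and
\begin{equation}\label{good}
\sum_{k\ge0}\varepsilon_k^2\le\theta,\qquad\sum_{k\ge0}\varepsilon_k\le\frac14 .
\end{equation}
This set does not depend on $R$. For $\omega\in\Omega_n$, the energies in \Eq{E} are distinct.

\begin{lemma}\label{L1}
If $c$ is small enough, depending only on $\eta$, then $\Omega_n$ has measure at least $1-\eta$ for all $n\ge2$.
\end{lemma}

The proof is given in Appendix~\ref{app}.

\subsection{Decay of the eigenstates}

Fix $\omega\in\Omega_n$ and $R\ge1$. We introduce a hopping strength $g\in[0,1]$ and write $H=gA+\nu$. We call the pair $(g,\nu)$ \emph{admissible} if $H$ has real normalized eigenstates $\psi_x$ with energies $E_x$ and $\psi_x(x)^2\ge1/2$ for all $x$. The next lemma shows that this weak localization implies a much stronger one. Put $b=6\sqrt\theta$, so that $b^2\le\eta/\ln n<1/4$.

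\begin{lemma}\label{L2}
For every admissible pair and every $x$,
\begin{equation}
|\nu(x)-E_x|\le\sqrt n,\qquad\sum_{y\ne x}R^{2|y-x|}\psi_x(y)^2\le b^2\,\psi_x(x)^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \Eq{shift}, which holds for all $g\in[0,1]$. Put $\varphi_w=\psi_w/\psi_w(w)$, so that $\|\varphi_w-|w\rangle\|\le1$. Fix $x$ and $E=E_x$, and define
\begin{equation}
\ell_k=W\delta_k,\qquad\Lambda_k=\{y:|E_y-E|<\ell_k\},\qquad B_k=\Lambda_k\setminus\Lambda_{k+1}.
\end{equation}
The set $\Lambda_0$ is the sublattice with the parity of $x$. Any $y,y'\in\Lambda_k$ satisfy
\begin{equation}\label{window}
\|\omega\cdot(y'-y)\|_{\mathbb T}\le2\delta_k .
\end{equation}
We use the weighted norms $\|v\|_y^2=\sum_wR^{2|w-y|}v(w)^2$, which obey $\|v\|\le\|v\|_y\le R^{|w-y|}\|v\|_w$.

By induction on $k$ we construct vectors $u_y^k$, $y\in\Lambda_k$, such that $u_y^k$ agrees with $|y\rangle$ on $\Lambda_k$ and $(H-E)u_y^k$ vanishes outside $\Lambda_k$. For $y,y'\in\Lambda_k$, define the effective Hamiltonian and its rescaled off-diagonal part by
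\begin{equation}
F_k(y',y)=\big[(H-E)u_y^k\big](y'),\qquad
f_k(y',y)=\frac{8R^{|y'-y|}}{\ell_k}\,|F_k(y',y)|\,\ind[y'\ne y].
\end{equation}
The induction hypothesis is
\begin{equation}\label{hyp}
f_k(y',y)^s\le\tau_k(y'-y),\qquad\big\|u_y^k-|y\rangle\big\|_y\le b .
\end{equation}
Since $\tau_k\le1$, it implies $f_k(y',y)\le\tau_k(y'-y)$. Each column of $f_k$ then has sum at most $\varepsilon_k$.

\emph{Initial step.} For $w\notin\Lambda_0$ we have $|\nu(w)-E|\ge2W-\sqrt n\ge W$. Set
\begin{equation}
u_y^0=|y\rangle-\sum_{|w-y|=1}\frac{g}{\nu(w)-E}\,|w\rangle .
\end{equation}
Because the hypercube is bipartite, $(H-E)u_y^0$ vanishes outside $\Lambda_0$. An off-diagonal element $F_0(y',y)$ is nonzero only if $|y'-y|=2$. Such vertices have two common neighbors, so $|F_0(y',y)|\le2/W$ and $f_0(y',y)\le16R^2/W^2$. By Eqs.~(\ref{W}) and~(\ref{tau0}), this is the first part of \Eq{hyp}. For the second part,
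\begin{equation}\label{first}
\big\|u_y^0-|y\rangle\big\|_y\le R\sqrt n/W\le\sqrt\theta .
\end{equation}

\emph{Energy denominators.} Assume \Eq{hyp} up to level $k$, and let $w\in B_k$. Taking the inner product of $(H-E)u_w^k$ with the eigenstate $\varphi_w$ gives
\begin{equation}\label{pairing}
F_k(w,w)+\sum_{y\in\Lambda_k\setminus\{w\}}\varphi_w(y)F_k(y,w)=(E_w-E)\,\langle\varphi_w,u_w^k\rangle .
\end{equation}
Both $\varphi_w$ and $u_w^k$ equal $1$ at $w$, so $\langle\varphi_w,u_w^k\rangle\ge1-b\ge1/2$. Since $|\varphi_w(y)|\le1$, the sum has modulus at most $\varepsilon_k\ell_k/8$. Finally, $|E_w-E|\ge\ell_k/2$. Hence
\begin{equation}\label{pivot}
|F_k(w,w)|\ge\ell_k/8 .
\end{equation}
Thus \Eq{pairing} controls the denominators without any estimate of the self-energies, which may be far larger than $\ell_k$.

\emph{Elimination of $B_k$.} For $y\in\Lambda_{k+1}$, set
\begin{equation}\label{update}
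u_y^{k+1}=u_y^k+\sum_{w\in B_k}d_y^k(w)\,u_w^k,
\end{equation}
where the coefficients solve
\begin{equation}
\sum_{w'\in B_k}F_k(w,w')\,d_y^k(w')=-F_k(w,y),\qquad w\in B_k .
\end{equation}
By \Eq{pivot} and $\varepsilon_k\le1/4$, the Neumann series about the diagonal converges and solves this system. The vector $u_y^{k+1}$ then has the two required support properties. Bounding the series term by term, and using the triangle inequality in the exponent of $R$, we obtain
\begin{equation}\label{neumann}
R^{|w-y|}|d_y^k(w)|\le\sum_{p\ge1}(f_k^p)(w,y),\qquad
f_{k+1}(y',y)\le2\sum_{p\ge1}(f_k^p)(y',y).
\end{equation}
Here $f_k^p$ is a matrix power, and the factor $2$ is $\ell_k/\ell_{k+1}$. Raise the second inequality to the power $s$ and use $(\sum_ia_i)^s\le\sum_ia_i^s$. Together with Eqs.~(\ref{tau}) and~(\ref{window}), this gives $f_{k+1}(y',y)^s\le\tau_{k+1}(y'-y)$.

The first inequality in \Eq{neumann} gives $\sum_wR^{|w-y|}|d_y^j(w)|\le2\varepsilon_j$ for all $j\le k$. Iterating \Eq{update}, we have
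\begin{equation}
u_y^{k+1}-|y\rangle=\big(u_y^0-|y\rangle\big)+\sum_{j\le k}\sum_{w\in B_j}d_y^j(w)|w\rangle+\sum_{j\le k}\sum_{w\in B_j}d_y^j(w)\big(u_w^j-|w\rangle\big).
\end{equation}
The sets $B_j$ are disjoint, so different $j$ contribute orthogonally to the middle term. Equations~(\ref{good}) and~(\ref{first}) now give
\begin{equation}
\big\|u_y^{k+1}-|y\rangle\big\|_y\le\sqrt\theta+2\Big(\sum_j\varepsilon_j^2\Big)^{1/2}+2b\sum_j\varepsilon_j\le3\sqrt\theta+\frac b2=b .
\end{equation}
This closes the induction.

\emph{Last step.} For large $k$ we have $\Lambda_k=\{x\}$, so $(H-E)u_x^k=F_k(x,x)|x\rangle$. The inner product with $\varphi_x$ shows that $F_k(x,x)=0$. The spectrum is simple, so $u_x^k=\varphi_x$, and \Eq{hyp} is the required bound.
\end{proof}

\subsection{Construction of the potential}

At $g=0$ the only admissible potential is $\nu(x)=E_x$. We follow it as the hopping is switched on.

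The set of admissible pairs is bounded by Lemma~\ref{L2}. It is closed, because any sequence of orthonormal bases has a convergent subsequence. At an admissible pair the spectrum is simple, and Lemma~\ref{L2} gives $\psi_x(x)^2\ge4/5$. Nearby, the eigenvalues $\lambda_x(g,\nu)$ and the eigenstates are analytic, and the weights stay above $1/2$. The nearby admissible pairs are therefore exactly the solutions of $\lambda_x(g,\nu)=E_x$.

The Jacobian of these equations is $\partial\lambda_x/\partial\nu(y)=\psi_x(y)^2$. It is strictly diagonally dominant and hence invertible. By the implicit function theorem, the admissible set is locally the graph of a function of $g$. By compactness, the number of admissible potentials is finite and locally constant in $g$. It equals one at $g=0$, and thus also at $g=1$.

Lemma~\ref{L2} now gives \Eq{decay} and $\Delta\le4W+2\sqrt n\le5W$. This completes the proof of Theorem~\ref{T1}.

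The proof also gives a recipe for the potential. It is the value at $g=1$ of the solution of
\begin{equation}\label{flow}
\sum_y\psi_x(y)^2\,\frac{d\nu(y)}{dg}=-\langle\psi_x,A\psi_x\rangle,\qquad\nu(x)\big|_{g=0}=E_x,
\end{equation}
and this flow meets no singularity.

\section{Discussion}\label{discussion}

Theorem~\ref{T1} differs from the criteria for random potentials in two ways. Its range is smaller by a factor of order $\sqrt{\ln n}$. It also holds for every eigenstate of a fixed Hamiltonian, whereas a disorder-averaged bound allows rare resonant states. The averaging in Appendix~\ref{app} serves only to show that most frequency vectors are nonresonant, as with a Diophantine condition. Once the $n$ frequencies and $W$ are chosen, all $2^n$ site energies are determined.

Neither Theorem~\ref{T1} nor the support bound needs equal couplings. The proof of Theorem~\ref{T1} uses only that the couplings join nearest neighbors and have modulus at most $1$. It therefore holds, with the same $\Omega_n$ and a retuned potential, for any real edge couplings in $[-1,1]$. The bound $2^{n/2}$ holds for any nonzero direction-dependent couplings $\kappa_i$, as one sees by multiplying $f(T)$ by $\prod_{i\in T}\kappa_i$ in Sec.~\ref{cls}.

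In spin language, \Eq{H} reads $H=\sum_k\sigma_x^k+\nu(\sigma_z^1,\dots,\sigma_z^n)$. Theorem~\ref{T3} then says that no diagonal interaction can confine an eigenstate of $n$ spins in a transverse field to fewer than $2^{n/2}$ configurations. Theorem~\ref{T1} provides a disorder-free interaction that keeps every eigenstate close to one configuration. This interaction is not restricted to few-spin terms, so the theorem makes no statement about many-body localization with local interactions.

The construction has practical limits. The constant $C$ that we obtain is large, so the improvement is asymptotic in $n$. We show that most frequency vectors work but do not exhibit one in closed form. Finally, the mean level spacing is exponentially small, and we do not prove that \Eq{decay} survives uncontrolled errors in $\nu$ of a size independent of $n$.

\section{Conclusions and Outlook}\label{conclusions}

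We have shown that a disorder-free potential of range $O(n\sqrt{\ln n})$ can confine each eigenstate of the hypercube to a single vertex. Products of dions need a range of order $n^{3/2}$, and no potential succeeds below $(2-o(1))n$. For compact states in even dimension, the optimum over all potentials is exactly $2^{n/2}$ vertices, and only products of pair states attain it.

Two gaps remain. We do not know whether the factor $\sqrt{\ln n}$ is necessary, or whether the smallest support in odd dimension is $2^{(n+1)/2}$. It would also be useful to know how much of the gain survives when the potential may contain only few-spin terms.

\appendix
\section{Most frequency vectors are nonresonant}\label{app}

Here we prove Lemma~\ref{L1}. All functions of $\omega$ are periodic, and $\av$ denotes the average over $[0,1)^n$. The condition $\omega\cdot z\notin\mathbb Z$ fails only on a null set, so it suffices to study \Eq{good}. The difficulty is that the hops created at one scale depend on the same $\omega$ that decides whether they survive at later scales. We handle this by enlarging the windows slightly, so that $\omega$ can be varied.

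\subsection{Enlarged windows}

For $a\ge0$, define $\tau_k^a$ and $\varepsilon_k^a$ by Eqs.~(\ref{tau0}) and~(\ref{tau}), with every threshold $2\delta_{k+1}$ replaced by $2\delta_{k+1}+a$. Here $a$ is a label, not a power. Let $m_k^a$ be the restriction of $\sum_{p\ge2}(\tau_k^a)^{*p}$ to $Z$. If $\varepsilon_k^a\le1/2$, then $\sum_zm_k^a(z)\le2(\varepsilon_k^a)^2$. Iterating the recursion gives
\begin{equation}\label{unroll}
\tau_k^a(z)\le\ind\big[\|\omega\cdot z\|_{\mathbb T}\le2\delta_k+a\big]\Big[2^{ks}\tau_0(z)+\sum_{j<k}2^{(k-j)s}m_j^a(z)\Big].
\end{equation}
Since $|\omega\cdot z-\omega'\cdot z|\le|\omega-\omega'|$ for $z\in Z$, induction on $k$ shows that
\begin{equation}\label{mono}
\tau_k^a(z;\omega)\le\tau_k^{a'}(z;\omega')\qquad\text{whenever}\quad a+|\omega-\omega'|\le a' .
\end{equation}
The same holds for $m_k^a$ and $\varepsilon_k^a$.

Let $X_k=\varepsilon_k^{\delta_k}\ge\varepsilon_k$ and $\chi_k(z)=\ind[\|\omega\cdot z\|_{\mathbb T}\le3\delta_k]$. Define
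\begin{align}
\mu_j(z)&=\ind[j=0]\,\tau_0(z)+\ind\Big[\sum_{i\le j}X_i^2\le\theta\Big]\,m_j^{\delta_j/2}(z),\label{mu}\\
y_k(z)&=\chi_k(z)\sum_{j\le k}2^{(k-j)s}\mu_j(z),\qquad Y_k=\sum_zy_k(z).
\end{align}
If $\sum_{i<k}X_i^2\le\theta$, then \Eq{unroll} gives $X_k\le Y_k$, because $\delta_k\le\delta_j/2$ for $j<k$. By induction on $k$, \Eq{good} therefore follows from
\begin{equation}\label{goal}
\sum_kY_k^2\le\theta,\qquad\sum_kY_k\le\frac14 .
\end{equation}

Let $\mu_j'(z;\omega)$ and $\mu_j''(z;\omega)$ be the suprema of $\mu_j(z;\omega')$ over $|\omega'-\omega|\le\delta_j/8$ and over $|\omega'-\omega|\le\delta_j/4$, respectively. These functions are piecewise constant on polyhedral sets and hence measurable. We claim that, for every $\omega$,
\begin{equation}\label{mass}
\sum_{j,z}\mu_j''(z;\omega)\le3\theta .
\end{equation}
To see this, put $\tilde X_i=\varepsilon_i^{3\delta_i/4}(\omega)$. For $|\omega'-\omega|\le\delta_j/4$, \Eq{mono} gives $\tilde X_i\le X_i(\omega')$ for all $i\le j$, and also $m_j^{\delta_j/2}(z;\omega')\le m_j^{3\delta_j/4}(z;\omega)$. Thus
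\begin{equation}
\sum_z\mu_j''(z;\omega)\le\ind[j=0]\,\varepsilon_0+2\tilde X_j^2\,\ind\Big[\sum_{i\le j}\tilde X_i^2\le\theta\Big].
\end{equation}
Summing over $j$ and using \Eq{eps0} proves the claim.

\subsection{Averaging along lines}

Let $v\in\mathbb Z^n$ satisfy $v\cdot z\ne0$. Suppose that two nonnegative functions obey $G(\omega)\le G'(\omega+tv)$ for all $\omega$ and all $|t|\le\delta_j/16$. Then
\begin{equation}\label{line}
G(\omega)\le\frac8{\delta_j}\int_0^1G'(\omega+tv)\,dt .
\end{equation}
The right side is constant on the closed line $t\mapsto\omega+tv$. On that line $\omega\cdot z$ is uniformly distributed modulo $1$, so $\chi_k(z)$ has mean at most $6\delta_k$. Consequently,
\begin{equation}\label{average}
\av\big[G\chi_k(z)\big]\le48\cdot2^{j-k}\,\av G' .
\end{equation}

\emph{First moment.} Define $Y_k'\ge Y_k$ by replacing $\mu_j$ with $\mu_j'$. Apply \Eq{average} with $G=\mu_j'(z)$, $G'=\mu_j''(z)$, and $v=e_i$, a coordinate vector with $z_i\ne0$. Using \Eq{mass} and $1-2^{-\gamma}\ge\gamma/2$, we find
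\begin{equation}\label{moment1}
\sum_k\av Y_k'\le48\sum_{j,z}\av\mu_j''(z)\sum_{k\ge j}2^{-(k-j)\gamma}\le\frac{288\,\theta}{\gamma}=1152\,c .
\end{equation}

\emph{Pairs of different hops.} Let $Q_k=\sum_{z'\ne\pm z}y_k(z)y_k(z')$. For $z'\ne\pm z$ there is an integer vector $v$ with $|v|\le2$, $v\cdot z=0$, and $v\cdot z'\ne0$. Indeed, if $z_i=0\ne z_i'$ for some $i$, take $v=e_i$. Otherwise there are $i,l$ in the support of $z$ with $z_iz_i'\ne z_lz_l'$, and we take $v=z_ie_i-z_le_l$.

Moving along $v$ does not change $\chi_k(z)$. For $j\le j'\le k$, \Eq{average}, applied to $z'$ at the scale $\delta_{j'}$, thus gives
\begin{equation}
\av\big[\mu_j(z)\chi_k(z)\,\mu_{j'}(z')\chi_k(z')\big]\le48\cdot2^{j'-k}\,\av\big[\mu_j'(z)\chi_k(z)\,\mu_{j'}'(z')\big].
\end{equation}
Multiply by $2^{(k-j)s}2^{(k-j')s}$, use $s<1$, and sum over $j'$ and $z'$ with \Eq{mass}. Then sum over $j$ and $z$, with a factor $2$ for the ordering of $j$ and $j'$. The result is
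\begin{equation}\label{moment2}
\av Q_k\le288\,\theta\,\av Y_k' .
\end{equation}

\emph{Single hops.} For each $z$ choose $i$ with $z_i\ne0$, and put $M_z=\sum_j\int_0^1\mu_j'(z;\omega+te_i)\,dt$. This function does not depend on $\omega_i$, and $\sum_z\av M_z\le3\theta$. Equation~(\ref{line}) gives $y_k(z)\le8M_z\chi_k(z)/\delta_k$. Averaging first over $\omega_i$, we obtain
\begin{equation}\label{moment3}
\sum_k\av\min\big[y_k(z)^2,\theta\big]\le6\,\av\sum_k\min\left[\frac{64M_z^2}{\delta_k},\theta\delta_k\right]\le192\sqrt\theta\;\av M_z .
\end{equation}
In the last step we split the sum at $\delta_k=8M_z/\sqrt\theta$ into two geometric series, each bounded by $16M_z\sqrt\theta$.

\subsection{Measure of the resonant set}

We have $Y_k^2\le Q_k+2\sum_zy_k(z)^2$, and therefore
\begin{equation}
\min[Y_k^2,\theta]\le Q_k+2\sum_z\min[y_k(z)^2,\theta].
\end{equation}
Equations~(\ref{moment1}), (\ref{moment2}), and~(\ref{moment3}) give
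\begin{equation}\label{final}
\frac1\theta\,\av\sum_k\min[Y_k^2,\theta]\le1152\,\big(288\,c+\sqrt\theta\big).
\end{equation}
If $\sum_kY_k^2>\theta$, then $\sum_k\min[Y_k^2,\theta]\ge\theta$. Markov's inequality, applied to Eqs.~(\ref{moment1}) and~(\ref{final}), shows that \Eq{goal} fails on a set of measure at most
\begin{equation}
1152\,\Big(292\,c+\sqrt{c/\ln2}\Big).
\end{equation}
This bound does not depend on $n$, and it is smaller than $\eta$ for small enough $c$. Lemma~\ref{L1} follows.

\begin{thebibliography}{99}
\bibitem{Anderson} P. W. Anderson, ``Absence of diffusion in certain random lattices,'' Phys. Rev. \textbf{109}, 1492 (1958).
\bibitem{AM} M. Aizenman and S. Molchanov, ``Localization at large disorder and at extreme energies: An elementary derivation,'' Commun. Math. Phys. \textbf{157}, 245 (1993).
\bibitem{Tautenhahn} M. Tautenhahn, ``Localization criteria for Anderson models on locally finite graphs,'' arXiv:1008.4503.
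\bibitem{Schenker} J. Schenker, ``How large is large? Estimating the critical disorder for the Anderson model,'' arXiv:1305.6987.
\bibitem{Bapst} V. Bapst, ``The large connectivity limit of the Anderson model on tree graphs,'' arXiv:1303.4908.
\bibitem{Craig} W. Craig, ``Pure point spectrum for discrete almost periodic Schr\"odinger operators,'' Commun. Math. Phys. \textbf{88}, 113 (1983).
\bibitem{Poschel} J. P\"oschel, ``Examples of discrete Schr\"odinger operators with pure point spectrum,'' Commun. Math. Phys. \textbf{88}, 447 (1983).
\bibitem{BLS} J. Bellissard, R. Lima, and E. Scoppola, ``Localization in $\nu$-dimensional incommensurate structures,'' Commun. Math. Phys. \textbf{88}, 465 (1983).
\bibitem{DG} D. Damanik and Z. Gan, ``Limit-periodic Schr\"odinger operators with uniformly localized eigenfunctions,'' arXiv:1003.1695.
\bibitem{Leykam} D. Leykam, A. Andreanov, and S. Flach, ``Artificial flat band systems: From lattice models to experiments,'' Adv. Phys.: X \textbf{3}, 1473052 (2018).
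\bibitem{AMN} I. I. Arkhipov, F. Minganti, and F. Nori, ``How to realize compact and non-compact localized states in disorder-free hypercube networks,'' arXiv:2410.10763.
\bibitem{CeWang} C. Wang, ``Spectral criterion for disorder-free localization of quantum walks on hypercube: QBN approach,'' arXiv:2609.07267.
\bibitem{SV} E. Sotnikova and A. Valyuzhenich, ``Minimum supports of eigenfunctions of graphs: A survey,'' arXiv:2102.11142, Sec.~5.
\bibitem{Valyuzhenich} A. Valyuzhenich, ``Optimal functions with spectral constraints in hypercubes,'' arXiv:2303.10995.
\bibitem{Krymskii} S. Krymskii, ``On the lowest possible dimension of supports of solutions to the discrete Schr\"odinger equation,'' preprint (2024).
\bibitem{Li} L. Li, ``On support cardinality for the discrete Schr\"odinger equation,'' arXiv:2606.26149.
\bibitem{YWang} Y. Wang, ``Sparse supports of lattice eigenfunctions: Quantitative growth and algebraic rigidity,'' arXiv:2608.01673.
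\bibitem{Proctor} R. A. Proctor, ``Representations of $\mathfrak{sl}(2,\mathbb C)$ on posets and the Sperner property,'' SIAM J. Algebraic Discrete Methods \textbf{3}, 275 (1982).
\bibitem{IM} J. Z. Imbrie and R. Mavi, ``Level spacing for non-monotone Anderson models,'' J. Stat. Phys. \textbf{162}, 1451 (2016).
\end{thebibliography}

\end{document}
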